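# Fractional solitons pinned to a point defect: Exact stability results and a single instability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional fractional nonlinear Schrödinger equation with Lévy index (LI) $\alpha$, self-focusing term $|\psi|^{2\sigma}\psi$, and an attractive local defect. Stabilization of its solitons by the defect was found numerically, for a smoothed defect and selected values of $\alpha$. Here the problem is treated rigorously for the zero-range defect, which requires renormalization at $\alpha\le1$. We prove that the fundamental solitons form a single nondegenerate family, whose stability is decided by the Vakhitov-Kolokolov (VK) criterion. The family is completely stable for $\sigma\le\alpha$ and partly stable for $\sigma>\alpha$, with an explicit bound on the stability region. For $\sigma\ge\max\{1,9\alpha/8\}$, the power has exactly one critical point, hence stability is lost once and never recovered. The same is proved for weakly supercritical self-focusing at $\alpha>1$, along with an asymptotic law for the threshold.

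**Fractional diffraction resists self-compression less than the usual diffraction does, so that fractional solitons easily become unstable. A narrow attractive defect can stabilize them. With the usual diffraction, the effect is well understood because the pinned solitons are known in closed form. No such formulas are available in the fractional case. This paper shows that one can do without them. The response of the soliton to a change of the defect's strength changes sign at most once on each side of the defect. If it does change sign, its relative size is largest at the center. The first property controls the slope of the power curve, and the second controls its curvature.**

## I. Introduction and the model

The fractional Schrödinger equation originates in quantum mechanics [1] and can be emulated in optics [2]. With self-focusing and an attractive defect ($\varepsilon>0$), it reads

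$$i\psi_z=D\psi-|\psi|^{2\sigma}\psi-\varepsilon\delta(x)\psi,\qquad D=\tfrac12(-\partial_x^2)^{\alpha/2}.\tag{1}$$

For $\alpha<2$, one has $Df(x)=\mathrm{p.v.}\int J(x-y)[f(x)-f(y)]dy$, where $J$ is a positive multiple of $|x|^{-1-\alpha}$. Solitons $\psi=e^{ikz}u(x)$ have power $P=\int u^2dx$.

For $\alpha=2$, their stability was determined from explicit solutions in Refs. [3,4], see also Ref. [5]. All of them are stable if $\sigma\le2$, and there is one threshold $k_{\max}$ if $\sigma>2$. Mayteevarunyoo and Malomed [6] addressed $\alpha<2$ by means of simulations and a Gaussian ansatz, replacing $\delta(x)$ by a narrow Gaussian. They reported complete stabilization for $\alpha=\sigma=1$, and stabilization up to a VK point in supercritical cubic and quintic media.

Rigorous fractional results are available for other settings. Frank and Lenzmann [7] proved uniqueness and nondegeneracy of ground states in the free space, see Ref. [8] for a recent extension. Trapping potentials were treated in Ref. [9], a point nonlinearity in Ref. [10], and the defocusing version of Eq. (1) in Ref. [11]. To our knowledge, none of the published results gives the stability of the whole family for Eq. (1), or the number of its turning points.

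We first specify the defect. The Green's function of $D+k$ is

$$G_k(x)=\frac{\sin(\pi\alpha/2)}{2\pi}\int_0^\infty\frac{t^\alpha e^{-t|x|}\,dt}{|k+e^{i\pi\alpha/2}t^\alpha/2|^2}.\tag{2}$$

We abbreviate it as $G$. It is positive, with $\int G=1/k$. For $x>0$ it is smooth, with $G'<0$, and $-G'\sim Cx^{\alpha-2}$ as $x\to0$. Thus $G$ is unbounded for $\alpha\le1$. In that case Eq. (1), taken literally, has no bounded positive soliton, since it would obey $u\ge\varepsilon u(0)G$. One uses instead the renormalized point interaction [12], as is done in two dimensions [13].

We label the defect by the propagation constant $\kappa>0$ of its linear bound state $G_\kappa$, and set

$$\beta=(G_\kappa-G_k)(0)=\int_\kappa^k\|G_t\|_2^2\,dt .$$

The energy space $X$, the central amplitude $\ell(f)$, and the quadratic energy $\mathcal H_\kappa$ are defined as follows.

* For $\alpha>1$: $X=H^{\alpha/2}$, $\ell(f)=f(0)$, and $\mathcal H_\kappa[f]=\langle f,Df\rangle-\varepsilon|f(0)|^2$, with $\varepsilon=1/G_\kappa(0)$. This is exactly Eq. (1).
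* For $1/2<\alpha\le1$: $X$ consists of the functions $f=\varphi+qG_k$ with $\varphi\in H^{\alpha/2}$, and $\ell(f)=q$. Further, $\mathcal H_\kappa[f]+k\|f\|_2^2=\langle\varphi,(D+k)\varphi\rangle+\beta|q|^2$. Differentiation in $k$ shows that $\mathcal H_\kappa$ does not depend on $k$.

In both cases, $\mathcal H_\kappa+\kappa$ is nonnegative, vanishes on $G_\kappa$, and is coercive on $\ker\ell$. Moreover,

$$\kappa\,\partial_\kappa\mathcal H_\kappa[f]=-\gamma|\ell(f)|^2,\qquad 0<\gamma\propto\kappa^{c},\qquad c=|1-1/\alpha|,\tag{3}$$

with $\gamma=c\varepsilon$ for $\alpha>1$. We put $p=2\sigma+1$ and assume throughout that

$$\sigma>0,\qquad 1-\frac1{2\sigma+2}<\alpha<2.\tag{4}$$

The lower bound says that $G$ has finite nonlinear energy. It implies $X\subset L^2\cap L^s$ for some $s>p+1$.

For $k>\kappa$, the stationary equation $\mathcal H_\kappa(u,f)+k\langle u,f\rangle=\langle u^p,f\rangle$, $f\in X$, is equivalent to

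$$u=\varphi+qG,\qquad\varphi=G*u^p,\qquad\beta q=\varphi(0).\tag{5}$$

A positive solution $u\in X$ is called a *fundamental soliton* if the form

$$\mathcal Q[f]=\mathcal H_\kappa[f]+\int(k-pu^{p-1})f^2dx$$

has exactly one negative direction among real $f\in X$ (Morse index one).

We call the soliton *stable* if the second variation of the energy at fixed power is coercive modulo the phase, which excludes growing modes. We call it *unstable* if the linearized equation has an exponentially growing mode. For $\alpha>1$ and $\sigma\ge1/2$, both statements will also hold in the nonlinear (orbital) sense.

The objective of this work is to prove the following statements, in which

$$d=\frac1\alpha-\frac1\sigma,\qquad a=1-d,\qquad b=a-c.$$

Note that $b=1/\sigma$ for $\alpha\ge1$, while $b=1/\sigma-2c$ for $\alpha<1$, which is positive by Eq. (4).

**(A)** For each $k>\kappa$ there is exactly one fundamental soliton. It is even, decreasing in $|x|$, nondegenerate, and $C^1$ in $k$. It is stable if $P'(k)>0$ and unstable if $P'(k)<0$.

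**(B)** If $\sigma\le\alpha$, then $P'(k)>0$ for all $k>\kappa$.

**(C)** If $\sigma>\alpha$, then $P\to0$ at both ends of the family, and $P'>0$ for $k$ close to $\kappa$. On the other hand, $P'<0$ whenever

$$b+\frac1{m_0}<d\Big(1+\frac{am_0}{\sigma+1}\Big),\qquad m_0=\sigma\,\frac{(k/\kappa)^c-1}{c},\tag{6}$$

where $m_0=\sigma\ln(k/\kappa)$ for $c=0$.

**(D)** If $\sigma\ge\max\{1,9\alpha/8\}$, then $P'$ has exactly one zero $k_{\max}$, and $P''(k_{\max})<0$. The solitons are stable at all $k<k_{\max}$ and unstable at all $k>k_{\max}$.

**(E)** For fixed $\alpha>1$, the conclusion of (D) also holds if $\sigma-\alpha>0$ is small enough, and

$$k_{\max}\sim\left[\frac{(\alpha-1)\,\varepsilon\,U(0)^2}{(\sigma-\alpha)\|U\|_2^2}\right]^{\alpha/(\alpha-1)}\quad\text{as }\sigma\downarrow\alpha.\tag{7}$$

Here $U$ is the free ground state, $DU+U=U^{2\alpha+1}$.

Section II constructs the soliton family. Section III completes the proof of (A) and proves (B) and (C). The main result (D) is proved in Section IV, along with (E). Section V summarizes the results and states what remains open.

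## II. The variational construction of the soliton family

### A. Existence, symmetry, and regularity

Consider the infimum of $(\mathcal H_\kappa[f]+k\|f\|_2^2)/\|f\|_{p+1}^2$. By duality, its reciprocal is the supremum of $\langle F,\mathcal GF\rangle$ over $\|F\|_{(p+1)/p}=1$, where $\mathcal GF=G*F+\beta^{-1}\langle G,F\rangle G$.

By Riesz's rearrangement inequality, a maximizing sequence $F_n$ may be taken nonnegative, even, and decreasing. Then $f_n=\mathcal GF_n$ is a minimizing sequence with the same properties, bounded in $X$. Hence $f_n\le C\min\{|x|^{-1/2},|x|^{-1/s}\}$. Helly's theorem and dominated convergence give a subsequence converging in $L^{p+1}$, and its limit is a minimizer.

A multiple $u$ of this minimizer solves Eq. (5), and minimality gives $\mathcal Q\ge0$ on $\{f:\langle u^p,f\rangle=0\}$. Since

$$\mathcal Q(u,f)=-2\sigma\langle u^p,f\rangle,\tag{8}$$

we have $\mathcal Q[u]<0$, so $u$ is fundamental.

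Now let $u$ be any positive solution. By Hölder's inequality, $\varphi$ is continuous and vanishes at infinity, and $q>0$. Young's inequality gives a *smallness principle*: if $f\in L^{p+1}$ obeys $0\le f\le G*(pu^{p-1}1_Ef)$, and

$$p\|G\|_{(p+1)/2}\,\|u\|_{L^{p+1}(E)}^{p-1}<1,$$

then $f=0$.

We use it to apply the integral form of the moving-plane method [14]. For $x>\lambda>0$ and $\bar x=2\lambda-x$,

$$u(x)-u(\bar x)=\int_\lambda^\infty[G(x-y)-G(x-\bar y)][u^p(y)-u^p(\bar y)]dy+q[G(x)-G(\bar x)].$$

The kernel is positive and the last term is negative. The principle shows that $E_\lambda=\{x>\lambda:u(x)>u(\bar x)\}$ is empty for large $\lambda$.

If $E_{\lambda_0}$ is empty, the difference above is strictly negative at $\lambda_0$. Then $1_{E_\lambda}\to0$ a.e. as $\lambda\to\lambda_0$, and the principle applies to nearby $\lambda$. Emptiness is also a closed condition, so it holds for all $\lambda>0$. Repeating the argument from the left, we find that $u$ is even and decreasing. The same is then true of $\varphi$.

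We will use the interior Schauder estimates [15]. They bound the local $C^\nu$ norm of $f$, $\nu<\alpha$, by local sup norms of $f$ and $Df$, and the local $C^{\nu+\alpha}$ norm by local $C^\nu$ norms of $f$ and $Df$ (for noninteger orders). Each bound includes the additional term $\int|f|(1+|x|)^{-1-\alpha}dx$. It follows that $u$ is smooth at $x\ne0$, with $u'\le qG'<0$ for $x>0$.

Finally, $u\in L^1$. Indeed, the map $f\mapsto G*(u^{p-1}1_{|x|>R}f)$ is a contraction in both $L^1$ and $L^2$ for large $R$, and the remaining terms of Eq. (5) belong to $L^1\cap L^2$.

### B. The shape of the linear response

Let $u$ be fundamental, and let $v\in X$ be an even nonzero solution of

$$\mathcal Q(v,f)=\theta\,\ell(f)\quad\text{for all }f\in X,\qquad\theta\ge0.\tag{9}$$

Put $\rho=\ell(v)/\ell(u)$. The analysis rests on three properties.

1. If $\rho>0$, there is $r>0$ such that $v\ge0$ at $|x|<r$ and $v\le0$ at $|x|>r$. If $\theta=\rho=0$, the same holds for $v$ or $-v$.
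2. If $\rho>0$, then $v\le\rho u$ everywhere.
3. If $\rho\le0$ and $\theta>0$, then $v\le0$ everywhere.

By Eq. (8), $\langle u^p,v\rangle=-\theta\ell(u)/(2\sigma)\le0$. Thus $v$ takes negative values, and it takes both signs if $\theta=0$.

*Behavior at the defect.* We have $v=\varphi_v+q_vG$, where $\varphi_v=G*(pu^{p-1}v)$ is bounded and continuous, and $v$ is smooth at $x\ne0$. For $\alpha>1$, $q_v=\varepsilon v(0)+\theta$. For $\alpha\le1$, $q_v=\ell(v)$ and $\beta q_v=\varphi_v(0)+\theta$.

Both $\varphi'$ and $\varphi_v'$ are $o(|G'|)$ as $x\to0$. For $\alpha>1$ this is clear, since they are bounded ($G'\in L^1$). For $\alpha\le1$, consider $\varphi(tx)-\varphi(0)$ as $t\to0$. These functions are uniformly bounded, tend to zero locally uniformly, and are mapped by $D$ to $t^\alpha(u^p-k\varphi)(tx)$. Condition (4) gives $t^\alpha G(t)^p\to0$. On compact sets avoiding $x=0$, the ratio $G(tx)/G(t)$ is bounded below, and bounded with all derivatives. Iteration of the Schauder estimates therefore gives convergence to zero in $C^1$ on such sets. Hence $x\varphi'(x)\to0$, while $|xG'|$ stays away from zero. The same argument applies to $\varphi_v$.

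Consequently, $\eta=v-\rho u$ is continuous, and

$$\eta(0)\le0,\qquad\lim_{x\downarrow0}\eta'(x)/|u'(x)|\le0.\tag{10}$$

Namely, these two numbers are $0$ and $-\theta/q$ for $\alpha>1$, and $-\theta$ and $0$ for $\alpha\le1$.

*Proof of property 1.* We adapt the nodal-domain argument of Ref. [7]. Let $V$ be the extension [16] of $v$ to $y>0$. It solves $\nabla\cdot(y^{1-\alpha}\nabla V)=0$ and is real analytic. Recall that a function $\Psi$ of finite energy with trace $f\in L^2$ obeys

$$C_\alpha\iint y^{1-\alpha}|\nabla\Psi|^2dx\,dy\ge\langle f,Df\rangle,$$

with equality precisely when $\Psi$ is the extension of $f$ [7].

Suppose that $V$ has three nodal domains $\Omega_0,\Omega_1,\Omega_2$. If $\rho>0$, then $V>0$ in a half-disk about the origin, and we choose $\Omega_0$ to contain it. Outside of the half-disk, $V$ has finite energy. If $\theta=\rho=0$, then $q_v=v(0)=0$ and $V$ has finite energy everywhere.

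In either case, the traces of $V1_{\Omega_1}$ and $V1_{\Omega_2}$ lie in $\ker\ell$. Let $\Psi\neq0$ be a linear combination of these two functions, with trace $f$. Testing the equation for $V$ with each of them gives

$$C_\alpha\iint y^{1-\alpha}|\nabla\Psi|^2dx\,dy+\int(k-pu^{p-1})f^2dx=0.$$

As $\Psi$ vanishes on $\Omega_0$, it is not analytic, so the trace inequality is strict and $\mathcal Q[f]<0$. This produces two negative directions, which is impossible.

Thus there are at most two nodal domains. If $v$ had alternating signs at points $0<x_0<x_1<x_2$, its signs would alternate at $-x_1,x_0,x_1,x_2$. A curve joining $-x_1$ to $x_1$ in one domain would then cross a curve joining $x_0$ to $x_2$ in the other. Hence $v$ changes sign exactly once on $x>0$.

*Proof of property 2.* Suppose that $\eta>0$ somewhere, and let $R=\sup\{x:\eta(x)>0\}$. Then $R<r$, $\eta(R)=0$, and $\eta'(R)\le0$. By Eq. (10), $\eta'/|u'|$ attains a positive maximum $\Lambda$ over $(0,R]$ at an interior point $x_0$.

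The function $f=\eta+\Lambda u$ is nonincreasing on $(0,R]$, with $f'(x_0)=f''(x_0)=0$. Also, $f(y)<f(R)$ for $y>R$, because $\eta\le0$ there and $u$ decreases. Since $f(y)-f(x_0)=O(|y-x_0|^3)$, we have the absolutely convergent representation

$$(Df)'(x_0)=\int_0^\infty[J'(x_0-y)+J'(x_0+y)]\,[f(x_0)-f(y)]\,dy.$$

Both brackets are nonpositive at $y<x_0$, nonnegative at $y>x_0$, and positive at $y>R$. Therefore $(Df)'(x_0)>0$.

On the other hand, the equations for $u$ and $v$ give

$$(Df)'=(pu^{p-1}-k)f'+p(p-1)u^{p-2}u'v.$$

This is nonpositive at $x_0$, where $f'=0$ and $v\ge0$, a contradiction.

*Proof of property 3.* Here $\mathcal Q[v]=\theta\ell(v)\le0$, and $v$ is $\mathcal Q$-orthogonal to $\ker\ell$. Suppose that $\mathcal Q[f]<0$ for some $f\in\ker\ell$. Then $\mathcal Q\ge0$ on the $\mathcal Q$-complement of $f$, which contains $v$. The Cauchy-Schwarz inequality gives $\mathcal Q(v,\cdot)=0$, contrary to $\theta>0$. Thus $\mathcal Q\ge0$ on $\ker\ell$.

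The positive part $v_+$ belongs to $\ker\ell$ (for $\alpha\le1$, it vanishes near the origin). Hence

$$0=\mathcal Q(v,v_+)=\mathcal Q[v_+]+\iint J(x-y)v_+(x)v_-(y)\,dx\,dy.$$

As $v_-\ne0$, we conclude that $v_+=0$.

With the sign pattern of property 1, $\int uv\,[u^{p-1}-u(r)^{p-1}]dx>0$. Together with $\langle u^p,v\rangle\le0$, this yields

$$\langle u,v\rangle<0.\tag{11}$$

Property 3 implies Eq. (11) as well.

### C. Nondegeneracy and uniqueness

*Odd zero modes.* Put $W=pu^{p-1}$, $\zeta=-u'$, and $G^o(x,y)=G(x-y)-G(x+y)>0$ for $x,y>0$. Writing $u^p$ as a superposition of indicators of centered intervals and differentiating Eq. (5), we get

$$\zeta(x)=\int_0^\infty G^o(x,y)W(y)\zeta(y)\,dy+q|G'(x)|.$$

An odd zero mode obeys $f=\int_0^\infty G^oWf\,dy$. We multiply this by $Wf$, integrate, and use

$$2f(x)f(y)\le f(x)^2\frac{\zeta(y)}{\zeta(x)}+f(y)^2\frac{\zeta(x)}{\zeta(y)}.$$

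The result is $\int_0^\infty Wf^2dx\le\int_0^\infty Wf^2(1-q|G'|/\zeta)dx$, so $f=0$.

*Even zero modes.* Let $v$ solve Eq. (9) with $\theta=0$, so that $\langle u^p,v\rangle=0$. We may choose its sign so that $\ell(v)\ge0$ and Eq. (11) holds. The function

$$u_\lambda(x)=\lambda^{1/(2\sigma)}u(\lambda^{1/\alpha}x)\tag{12}$$

is a solution with parameters $(\lambda k,\lambda\kappa)$. Testing its equation with $v$ and subtracting $\mathcal Q(v,u_\lambda)=0$, we obtain, as $\lambda\to1$,

$$(\lambda-1)\big[k\langle u,v\rangle-\gamma\ell(u)\ell(v)+o(1)\big]=\int v\big[u_\lambda^p-u^p-pu^{p-1}(u_\lambda-u)\big]dx.$$

On $|x|\le1$, we have $|v|\le Cu$ and $u_\lambda/u\to1$ uniformly, so the integrand is $o(1)|u_\lambda^{p+1}-u^{p+1}|$. On $|x|>1$, it is $o(1)|u_\lambda-u|$. Since $u$ and $u^{p+1}$ are integrable and decreasing in $|x|$, both differences have $L^1$ norm $O(|\lambda-1|)$. Hence $k\langle u,v\rangle=\gamma\ell(u)\ell(v)\ge0$, contradicting Eq. (11).

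Thus $\mathcal Q$ has no kernel. It is a compact perturbation of a coercive form, so it defines an isomorphism $X\to X^*$. The implicit function theorem, applied with the nonlinearity $u_+^p$, continues $u$ uniquely to nearby $(k,\kappa)$, preserving positivity and the Morse index. The dependence is $C^1$, and it is $C^2$ for $\sigma>1/2$.

Define $N=\int u^{p+1}dx$ and $B=\gamma\ell(u)^2$, and let an overdot stand for $\kappa\partial_\kappa$. The action $S=\frac12(\mathcal H_\kappa[u]+kP)-N/(p+1)$ obeys

$$S=\frac{\sigma N}{2(\sigma+1)},\qquad\partial_kS=\frac P2,\qquad\dot S=-\frac B2.\tag{13}$$

*Continuation to the linear limit.* As $k$ decreases, so does $N=\mathcal H_\kappa[u]+kP$. The branch is therefore bounded in $X$ as $k$ approaches any $k_*>\kappa$ from above. The compactness argument of Section II A and Eq. (5) give a subsequential limit in $X$. It is nonzero by the embedding $X\subset L^{p+1}$, and it has Morse index one. Hence every branch extends down to $k=\kappa$.

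In this limit, $\beta\to0$ and $\beta q=\langle G,u^p\rangle\ge q^p\|G\|_{p+1}^{p+1}$, so $q\to0$. Since $\varphi\le\varphi(0)=\beta q$,

$$\varphi\le2^p\,G*\big[(\beta q)^{p-1}\varphi+q^pG^p\big].$$

It follows that $\varphi=O(q^p)$ in $L^2\cap L^{p+1}$, and

$$u/q\to G_\kappa\quad\text{in }L^2\cap L^{p+1}.\tag{14}$$

Take two solutions with the same $k$ close to $\kappa$, ordered so that $q_1\ge q_2$. The smallness principle, applied to $(u_2-u_1)_+$, gives $u_1\ge u_2$. Their equations imply $\int u_1u_2(u_1^{p-1}-u_2^{p-1})dx=0$, so $u_1=u_2$. Nondegenerate branches cannot merge, hence the fundamental soliton is unique at every $k>\kappa$.

## III. Stability results for the pinned solitons

### A. The VK criterion

Imaginary perturbations are governed by the form $\mathcal Q_-[f]=\mathcal Q[f]+2\sigma\int u^{p-1}f^2dx$, which has $u$ in its kernel. Writing $f=tu+f_0$ with $\langle u^p,f_0\rangle=0$, we find that $\mathcal Q_-[f]=\mathcal Q_-[f_0]>0$ unless $f_0=0$.

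For real perturbations, $\mathcal Q(\partial_ku,f)=-\langle u,f\rangle$. Thus $P'=-2\mathcal Q[\partial_ku]$, and $u^\perp$ is the $\mathcal Q$-complement of $\partial_ku$.

If $P'>0$, then $\mathcal Q$ is positive on $u^\perp$. Both forms are then coercive there, so the soliton is stable. If $P'<0$, then $\mathcal Q$ has a negative direction in $u^\perp$. Let $L_-$ be the operator of $\mathcal Q_-$. The VK quotient [17], $\mathcal Q[f]/\langle f,L_-^{-1}f\rangle$, has a negative infimum on $u^\perp$, attained because $\mathcal Q$ is a compact perturbation of a coercive form. The minimizer gives a mode with a real positive growth rate.

For $\alpha>1$ and $\sigma\ge1/2$, the nonlinearity is locally Lipschitz in $H^{\alpha/2}$. Hence Eq. (1) is locally well posed there, conserving power and energy. The Grillakis-Shatah-Strauss theorem [18] concerns $C^1$ families of bound states of such systems, whose Hessian has one negative direction, only the phase mode in its kernel, and is otherwise coercive. It gives orbital stability for $P'>0$ and orbital instability for $P'<0$. Its hypotheses have been verified, which completes the proof of (A).

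### B. The case of the critical and subcritical self-focusing ($\sigma\le\alpha$)

From now on, $v=\dot u$. It solves Eq. (9) with $\theta=\gamma\ell(u)>0$. Introduce

$$g=\frac{2v}u,\qquad g_0=2\rho,\qquad h=b-g_0,\qquad d\mu=\frac{\sigma u^{p+1}}B\,dx,\qquad m=\int d\mu=\frac{\sigma N}B.$$

Equations (8) and (9), together with the index-one inequality $\mathcal Q[v]\ge\mathcal Q(u,v)^2/\mathcal Q[u]$, give

$$\int g\,d\mu=-1,\qquad g_0\ge-1/m.\tag{15}$$

By Eq. (12), $S$ and $P$ are homogeneous in $(k,\kappa)$, of degrees $a$ and $-d$. Euler's relation for $S$ and the definition of $B$ yield

$$kP=B+2aS=B\Big(1+\frac{am}{\sigma+1}\Big),\qquad\dot B=(c+g_0)B=(a-h)B.\tag{16}$$

Hence $k\dot P=\dot B-aB=-hB$. Euler's relation for $P$ now gives the exact slope, valid for every $\sigma$:

$$k^2P'(k)=hB-d\,kP.\tag{17}$$

According to Eq. (11), $\dot P=2\langle u,v\rangle<0$, that is, $h>0$. For $\sigma\le\alpha$ we have $d\le0$, and (B) follows.

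### C. The case of the supercritical self-focusing ($\sigma>\alpha$)

Equation (14) shows that $P\to0$ as $k\downarrow\kappa$. It also shows that $\mathcal H_\kappa+k$ is uniformly coercive on $u^\perp$ in this limit, while $\|u\|_{p+1}\to0$. Hence $\mathcal Q>0$ on $u^\perp$. Since $\mathcal Q$ has a negative direction, this forces $\mathcal Q[\partial_ku]<0$, so $P'>0$.

Next, $\mathcal H_k[u]+kP\ge0$. Integration of Eq. (3) from $\kappa$ to $k$ therefore gives

$$N=\mathcal H_\kappa[u]+kP\ge\mathcal H_\kappa[u]-\mathcal H_k[u]=Bm_0/\sigma,$$

i.e., $m\ge m_0$. By Eqs. (15)–(17),

$$\frac{kP'}P\le\frac{b+1/m_0}{1+am_0/(\sigma+1)}-d.$$

This proves criterion (6). The right-hand side tends to $-d$ as $k\to\infty$, hence $P\to0$, completing the proof of (C).

## IV. The single turning point of the power curve

### A. The curvature at a critical point

Let $\sigma>\alpha$ and $\sigma\ge1$. In view of (C), it suffices to show that $P''<0$ wherever $P'=0$, because two strict maxima would enclose a minimum.

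The function $Z=hB-d\,kP$ is homogeneous in $(k,\kappa)$. At its zeros, therefore, $k^3P''=k\partial_kZ=-\dot Z$. Using Eq. (16), $k\dot P=-hB$, and $a+d=1$, we obtain

$$k^3P''=-B\Delta,\qquad\Delta=h(1-h)-\dot g_0 .$$

Differentiation of the equation for $v$ gives

$$\mathcal Q(\dot v,f)=p(p-1)\langle u^{p-2}v^2,f\rangle+\gamma\,[c\,\ell(u)+2\ell(v)]\,\ell(f).$$

We take $f=v$ and use $\mathcal Q(\dot v,v)=\gamma\ell(u)\ell(\dot v)$. Since $\dot g_0=2\ell(\dot v)/\ell(u)-g_0^2/2$, the result is

$$\dot g_0=cg_0+\tfrac12g_0^2+(\sigma+\tfrac12)\int g^3d\mu .$$

Set $w=b-d=2b-1+c$. Then

$$\Delta=b(1-b)+(w-2c)g_0-\tfrac32g_0^2-(\sigma+\tfrac12)\int g^3d\mu,\tag{18}$$

where $1-b=d+c>0$. By Eq. (16), the condition $Z=0$ fixes the total mass of $\mu$:

$$m=\frac{\sigma+1}{ad}\,(w-g_0).\tag{19}$$

*Suppose first that $g_0\le0$.* By property 3, $g\le0$. Hölder's inequality and Eq. (15) give $\int|g|^3d\mu\ge m^{-2}\ge g_0^2$. As $\sigma\ge1$,

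$$\Delta\ge b(1-b)-(w-2c)|g_0|.$$

This is positive if $w\le2c$. Otherwise $b>1/2$, and Eq. (19) gives

$$(w-2c)|g_0|\le\frac wm\le\frac{ad}{\sigma+1}<\frac d2<b(1-b).$$

Thus $\Delta>0$ in this case too.

*Suppose now that $g_0>0$.* Then $g_0<w$ by Eq. (19), and $g\le g_0$ by property 2. Integration of $(g_0-g)(g+g_0/2)^2\ge0$ yields

$$\int g^3d\mu\le-\tfrac34g_0^2+\tfrac14mg_0^3 .$$

Substituting this and Eq. (19) in Eq. (18), we arrive at a bound in which $g_0$ is the only unknown:

$$\Delta\ge F\equiv b(1-b)+(w-2c)g_0+\frac{6\sigma-9}8g_0^2-Kg_0^3(w-g_0),\qquad K=\frac{(2\sigma+1)(\sigma+1)}{8ad}.\tag{20}$$

To prove (D), it remains to check that $F>0$ for $0<g_0<w$.

### B. The case of $\alpha\ge1$, $\sigma\ge9\alpha/8$

Put $\tau=1/\sigma$ and $g_0=\tau\chi$. Then $b=\tau$, $a=\tau+c$, and

$$\frac F\tau=1-(1+c)\chi+\frac34\chi^2-\tau\Big(1-2\chi+\frac98\chi^2\Big)-\frac{(2+\tau)(1+\tau)}{8(1/\alpha-\tau)}\,\frac{\tau}{\tau+c}\,\chi^3\Big(2-\frac1{\alpha\tau}-\chi\Big).$$

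We have $1-2\chi+\frac98\chi^2>0$, and all factors in the last term are positive and nondecreasing in $\tau$. At fixed $\alpha$ and $\chi$, it is thus enough to consider the largest value, $\tau=8/(9\alpha)$. There $0<\chi<7/8$, $4/9<\tau\le8/9$, and

$$\frac F\tau=1-\tau+\Big(\frac{25\tau}8-2\Big)\chi+\Big(\frac34-\frac{9\tau}8\Big)\chi^2-\frac{8(2+\tau)(1+\tau)}{8-\tau}\,\chi^3\Big(\frac78-\chi\Big).$$

This expression is concave in $\tau$, so only the two endpoints need checking.

At $\tau=8/9$, the bound $\chi^2(\frac78-\chi)\le\frac4{27}(\frac78)^3$ gives

$$\frac F\tau=\frac19+\frac79\chi-\frac14\chi^2-\frac{221}{36}\chi^3\Big(\frac78-\chi\Big)\ge\frac19+\frac\chi6-\frac{\chi^2}4>0 .$$

At $\tau=4/9$,

$$\frac F\tau=\Big[\frac59-\frac{11}{18}\chi+\frac14\chi^2\Big]-\frac{572}{153}\chi^3\Big(\frac78-\chi\Big).$$

The square bracket decreases in $\chi$, and the subtracted term has its maximum at $\chi=21/32$. For $\chi\le3/4$, the bracket exceeds $0.237$ and the subtracted term is below $0.232$. For $3/4\le\chi\le7/8$, the respective bounds are $0.212$ and $0.198$. Hence $F>0$.

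### C. The case of $\alpha<1$, $\sigma\ge\max\{1,9\alpha/8\}$

Here $1/\sigma=1-d+c$, and the hypotheses give $0<c\le d$ and $d>1/9$. Write $w=w_0(1-t)$, with $w_0=1-2d$ and $t=c/w_0$. As $w>0$, we have $d<1/2$ and $0<t<1$. Since $\sigma\le1/(1-d)$,

$$\frac4{27}Kw_0^2\le\frac{(3-d)(2-d)(1-2d)^2}{54\,d(1-d)^3}\le\frac{10829}{13824}<0.784.$$

The middle expression decreases in $d$ and was evaluated at $d=1/9$.

Using $g_0^2(w-g_0)\le4w^3/27$ and $\sigma\ge1$ in Eq. (20), we get

$$F\ge(w+d)(d+c)+g_0\big[w-2c-\tfrac38g_0-0.784(1-t)^2w\big].$$

The right-hand side is concave in $g_0$ and positive at $g_0=0$. Its value at $g_0=w$, divided by $w^2$, is at least

$$\frac58+\frac{d-c}{w_0}+\frac{d^2}{w_0^2}-0.784(1-t)^2 .$$

This is positive for $t\ge1/2$. For $t\le1/2$, we use $(1-t)^2\le1-3t/2$ and $d/w_0\ge1/7$ to bound it below by $\frac58+\frac17+\frac1{49}-0.784>0$. The proof of (D) is complete.

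### D. The weakly supercritical case ($\alpha>1$, $\sigma\downarrow\alpha$)

Let $\sigma_n\downarrow\alpha$, and let $k_n$ be any critical points of the respective power curves. The estimates leading to Eq. (14) are uniform in $n$, so $k_n$ stays away from $\kappa$. Rescale to $k=1$, which replaces $\varepsilon$ by $\varepsilon_n=\varepsilon k_n^{-c}$.

By the compactness argument of Section II A, a subsequence of the solitons converges in $H^{\alpha/2}$ to a minimizer with $\sigma=\alpha$ and $\varepsilon_\infty=\lim\varepsilon_n$. If $\varepsilon_\infty>0$, nondegeneracy makes the slopes converge to the slope of the limit. The latter is positive by (B), a contradiction. Hence $\varepsilon_n\to0$.

The limit is then the free ground state $U$. By Ref. [7], it is unique up to translations, and its linearization is invertible on even functions. Therefore

$$\|v\|_X=O(\varepsilon_n),\qquad B\sim c\,\varepsilon_nU(0)^2,\qquad g_0=O(\varepsilon_n),\qquad\int g^3d\mu=\frac{8\sigma}{B}\int u^{p-2}v^3dx=O(\varepsilon_n^2).$$

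Equation (18) gives $\Delta\to(\alpha-1)/\alpha^2>0$. Thus, for $\sigma$ close enough to $\alpha$, every critical point is a nondegenerate maximum, and there is only one.

Finally, Eq. (17) reads $hB=dP$, with $h\to1/\alpha$, $P\to\|U\|_2^2$, and $d\sim(\sigma-\alpha)/\alpha^2$. This gives Eq. (7) and proves (E).

At $\alpha=2$, where $U(0)^2/\|U\|_2^2=2\sqrt2/\pi$, Eq. (7) reduces to $k_{\max}\sim8\varepsilon^2/[\pi(\sigma-2)]^2$, in agreement with Ref. [5].

## V. Conclusion

The stabilization observed numerically in Ref. [6] has been proved for the zero-range defect, in the whole range (4). The fundamental solitons form one family, governed by the VK criterion. It is completely stable precisely when $\sigma\le\alpha$, which includes the renormalized cubic model with $\alpha=1$.

The family has a single instability threshold in the following media:

| Self-focusing | Range of LI |
|---|---|
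| cubic ($\sigma=1$) | $3/4<\alpha\le8/9$ |
| quintic ($\sigma=2$) | $5/6<\alpha\le16/9$ |
| septimal ($\sigma=3$) | $7/8<\alpha<2$, the whole range (4) |

In these cases, each power below $P(k_{\max})$ is carried by exactly two fundamental solitons, one stable and one unstable.

Three limitations remain. First, for $\alpha<\sigma<\max\{1,9\alpha/8\}$, apart from the case (E), statements (A) and (C) hold, but additional turning points are not excluded. The quintic example with $\alpha=1.8$ in Ref. [6] lies in this strip. Second, for $\alpha\le1$ the results concern the renormalized defect, rather than a Gaussian well of fixed width. Third, for $\alpha\le1$ or $\sigma<1/2$, stability is established in the energetic and linear senses only, as the nonlinear Cauchy problem was not treated there.
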